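\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand\emptyset{\varnothing}
\newcommand\rel[1]{2^{#1\times #1}}
\newcommand\Sig{\mathcal{S}}
\newcommand\conv{{}^{\smile}}
\newcommand\dom{\mathsf{dom}}
\newcommand\ran{\mathsf{ran}}
\newcommand\tp{\mathrm{tp}}
\newcommand\col{\mathrm{col}}
\newcommand\Gh{\widehat{G}}
\newcommand\step[1]{\xrightarrow{#1}}

\begin{document}

\title{Representability of Intersection and Composition\\
over a Finite Set Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Every semilattice-ordered semigroup is known to be isomorphic to an
algebra of binary relations under intersection and composition. We show
that no algorithm can tell which finite ones have such a representation
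on a finite set. We also show that representability on an arbitrary set
becomes undecidable once the identity relation, or domain, or range is
added to the signature. Both results persist when further relational
operations are added. The proof encodes a word problem using hypotheses
about the missing constants $0$ and $1$, and then eliminates these in the
presence of the other hypotheses, following Hardin's treatment of $r=0$ in
Kleene algebra.
\end{abstract}

\section{Introduction}

Algebras of binary relations are used in program semantics, in database
theory, and in substructural logic. Each application selects some
operations on relations and reasons about them abstractly. It is then
natural to ask whether a given finite abstract algebra is
\emph{representable}, that is, isomorphic to an algebra of relations on
some set, and whether it is \emph{finitely representable}, meaning that
the set can be taken finite.

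One of the most basic signatures consists of intersection $\cap$ and
composition $\cdot$ alone. Here the first question is easy: Bredikhin and
Schein \cite{BS78} showed that the representable algebras are exactly the
semilattice-ordered semigroups. However, a finite semilattice-ordered
semigroup may have no finite representation \cite{Mad16}. The first
question also becomes harder when we add a constant $1$ for the identity
relation, since the representable algebras are then no longer finitely
axiomatizable \cite{HM07}.

For richer signatures, both questions can be undecidable. The following
theorem collects the results closest to ours. It is due to Hirsch and
Hodkinson \cite{HH01} for relation algebras, to Neuzerling \cite{Neu16}
for $\{\cap,\cup,\cdot\}$, and to Hirsch and Jackson \cite{HJ12} in the
other cases. (We write $\conv$ for converse.)

\begin{thm}
\label{thm:known}
Representability of finite algebras is undecidable for relation algebras,
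for $\{\cap,\cup,\cdot,1\}$, and for J\'onsson's signature
$\{\cap,\cdot,1,\conv\}$. Finite representability is undecidable for
$\{\cap,\cup,\cdot,1\}$ and for $\{\cap,\cup,\cdot\}$.
\end{thm}

More recently, Hirsch, Jackson and \v{S}emrl \cite{HJS24} proved both
problems undecidable for composition with complement, and for composition
with kernel and cokernel. These results do not cover representability for
$\{\cap,\cdot,1\}$. Nor do they cover finite representability for
$\{\cap,\cdot\}$, for $\{\cap,\cdot,1\}$, or for J\'onsson's signature,
and we know of no solution to these problems in the literature.

Our main result, Theorem~\ref{thm:main} (p.~\pageref{thm:main}), shows
that all of them are undecidable. Finite representability is undecidable
for \emph{every} signature that contains intersection and composition.
Representability is undecidable whenever the signature also contains
identity, domain, range, or converse. This range of signatures reaches up
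to that of relation algebras (compare \cite[Problem 18.18]{HH02}), but our
subject is its lower end, where there is neither union nor complement.

The trouble at that end is that a representation preserves so little. An
encoding of an undecidable problem will want to say that some relation is
empty, or that it lies below the identity, and neither statement can be
made with $\cap$ and $\cdot$. We take the remedy from Hardin
\cite{Har05}, who extended a theorem of Cohen \cite{Coh94} as follows. In
Kleene algebra with tests, and also in its relational models, a formula
$E\wedge r=0\rightarrow s=t$ is valid exactly when
$E\rightarrow s+uru=t+uru$ is, where $u$ is the universal expression and
$E$ is any finite set of hypotheses. His idea is to map an arbitrary model
homomorphically to one in which $r=0$ holds. The other hypotheses then
survive automatically, and $uru$ accounts for what is lost. We carry this
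out for intersection and for finite sets (Theorem~\ref{thm:zero}). We then
use a second homomorphism to eliminate our hypotheses about the identity,
a step that works only over finite sets.

We also need to describe an arbitrarily large group by an algebra whose
size is known in advance. For this we spread the group over a simplicial
complex, in such a way that the algebra sees only one face at a time
(Lemma~\ref{lem:small}). Word problems for groups were already used in
\cite{HJ12}, through a different encoding. Grohe \cite{Gro97} proved, for
finite variable logics, that theories with few types can require finite
models larger than any recursive bound.

\section{Preliminaries}

General background on representations can be found in \cite{HH02}, and a
survey of finite representations in \cite{Sem21}.

\subsection{Algebras of Relations}

\begin{defi}
A \emph{signature} is a finite set $\Sig$ of operations on binary
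relations, each defined by a term in union, complement, composition,
converse, identity, and reflexive transitive closure. A
\emph{representation} of an $\Sig$-algebra is an embedding of it into the
algebra $\rel{X}$ of all relations on a set $X$, called the \emph{base}.
The representation is \emph{finite} if $X$ is finite.
\end{defi}

Examples of such operations are $\dom(R)=1\cap RR\conv$ and
$\ran(R)=1\cap R\conv R$. Composition is written from left to right and
binds more tightly than $\cap$. Finite algebras are given by their
operation tables. We take complements in $X\times X$, but the proofs are
unchanged if representations may take them relative to a top relation.

\begin{defi}
A \emph{semilattice-ordered semigroup} is a structure $(A,\cap,\cdot)$ in
which $\cap$ is a semilattice operation and $\cdot$ is associative and
monotone, where $s\leq t$ means $s\cap t=s$. We call it \emph{pointed} if
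it has an identity element $e$ and a greatest element $u$.

A \emph{model} of $A$ on $X$ is a map $h:A\to\rel{X}$ that preserves
$\cap$ and $\cdot$. It is \emph{finite} if $X$ is finite. When $h$ is
understood, $x\step{s}y$ means $(x,y)\in h(s)$.
\end{defi}

A model need not be injective, $h(e)$ need not be the identity relation
$1_X$, and $h(u)$ need not be $X\times X$. If $A$ is pointed, then $uu=u$
and $s\leq usu$ for all $s\in A$.

\subsection{Word Problems}

An \emph{instance} consists of a finite presentation of a group $G$, with
nonempty relators, and a word $w$ in its generators. We say that an
element \emph{survives} in a quotient if its image there is not $1$. The
following theorem is the only outside result used in the proof of
Theorem~\ref{thm:main}. Its first part is due to Novikov \cite{Nov55} and
Boone \cite{Boo59}, and its second part to Slobodskoi \cite{Slo81}.

\begin{thm}
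\label{thm:word}
Given an instance, it is undecidable whether $w\neq1$ in $G$. It is also
undecidable whether $w$ survives in some finite quotient of $G$.
\end{thm}

We will need the distinguished element to be a central involution, as it
is in Slofstra's work on solution groups \cite{Slo19}. Obtain $\Gh$ from
$G$ by adding generators $\xi,\eta,J$, relations saying that $J$ is central
and $J^2=1$, and the relations
\[
[\xi,\eta]=J,\qquad [\xi,w^{-1}\eta w]=1 .
\]

\begin{lem}
\label{lem:central}
The word $w$ survives in some quotient of $G$ iff $J$ survives in some
quotient of $\Gh$. The same holds for finite quotients.
\end{lem}

\begin{proof}
A homomorphism on $\Gh$ that kills $w$ also kills $[\xi,\eta]=J$. This
gives the right-to-left implications.

Suppose $w$ survives in a quotient $G'$ of $G$. Consider the set of pairs
$(v,a)$ with $v:G'\to\mathbb{Z}_2$ and $a\in\mathbb{Z}_2$. Let $G$ act by
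translating the argument of $v$. Let $\xi$ add $1$ to $v(1)$, let $\eta$
add $v(1)$ to $a$, and let $J$ add $1$ to $a$. Then $J$ is an involution
commuting with all these permutations, and $[\xi,\eta]=J$. The permutation
$w^{-1}\eta w$ adds $v(k)$ to $a$ for a fixed $k\neq1$, so it commutes with
$\xi$. The group generated is therefore a quotient of $\Gh$ in which $J$
survives, and it is finite if $G'$ is.
\end{proof}

\subsection{A Local Form of the Word Problem}
\label{sec:complex}

Fix an instance, and let $\Sigma$ be the set of generators of $\Gh$ other
than $J$. Apart from the relations making $J$ central with $J^2=1$, each
relation has the form $\rho=J^{\varepsilon}$, where $\rho$ is a nonempty
word over $\Sigma^{\pm1}$ and $\varepsilon\in\mathbb{Z}_2$. We triangulate
the usual presentation complex as follows.

Start with a vertex $o$. For each $x\in\Sigma$, add vertices $x',x''$ and
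the three edges of the cycle $o,x',x'',o$. For each relation
$\rho=J^\varepsilon$, the word $\rho$ spells a closed walk
$\alpha_0,\alpha_1,\ldots,\alpha_n$ from $o$ to $o$ along these cycles,
with $n\geq3$. Add fresh vertices $\beta_0,\ldots,\beta_{n-1}$ and $\zeta$,
put $\beta_n=\beta_0$, and for $0\leq i<n$ add the triangles
\[
\{\beta_i,\alpha_i,\alpha_{i+1}\},\qquad
\{\beta_i,\beta_{i+1},\alpha_{i+1}\},\qquad
\{\zeta,\beta_i,\beta_{i+1}\}.
\]
If $\varepsilon=1$, call the triangle $\{\beta_{n-1},\beta_n,\alpha_n\}$
\emph{twisted}.

\begin{defi}
Let $V$ be the set of all vertices. A \emph{face} is a nonempty subset of
one of the edges or triangles above. A \emph{sort} is a word $\sigma$ over
$V$ of length $1$, $2$ or $3$ whose letters form a face; letters may be
repeated. We write $\sigma_i$ for its $i$th letter, and $m$ for the number
of sorts. For a sort $\sigma$ of length $3$, let $\omega(\sigma)=1$ if its
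letters form a twisted triangle, and $\omega(\sigma)=0$ otherwise.
\end{defi}

From now on $a$ and $b$ range over $\mathbb{Z}_2$.

\begin{lem}
\label{lem:tolocal}
In any quotient $H$ of $\Gh$ there are elements $g_{\alpha\beta}$, one for
each sort $\alpha\beta$, such that $g_{\alpha\alpha}=1$ and
\begin{equation}
\label{eq:cocycle}
g_{\alpha\beta}\,g_{\beta\gamma}=J^{\omega(\alpha\beta\gamma)}g_{\alpha\gamma}
\quad\mbox{for every sort $\alpha\beta\gamma$.}
\end{equation}
\end{lem}

\begin{proof}
We define $g$ on one orientation of each edge, and put
$g_{\beta\alpha}=g_{\alpha\beta}^{-1}$ and $g_{\alpha\alpha}=1$. Since $J$
is central and $J^2=1$, it then suffices to check \eqref{eq:cocycle} for
one ordering of each triangle.

Let $g_{ox'}=x$ and $g_{x'x''}=g_{x''o}=1$. For a relation
$\rho=J^\varepsilon$, let
$d_i=g_{\alpha_0\alpha_1}\cdots g_{\alpha_{i-1}\alpha_i}$, so that $d_0=1$
and $d_n=J^\varepsilon$. For $0\leq i<n$, put
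\[
g_{\beta_i\alpha_i}=d_i,\qquad g_{\beta_i\alpha_{i+1}}=d_{i+1},\qquad
g_{\beta_i\beta_{i+1}}=g_{\zeta\beta_i}=1 .
\]
For the sort $\beta_{n-1}\beta_n\alpha_n$, equation \eqref{eq:cocycle}
reads $d_0=J^\varepsilon d_n$, which is true. For the other triangles, in
the order displayed above, it is immediate.
\end{proof}

\begin{lem}
\label{lem:toglobal}
Suppose that elements $R^a_{\alpha\beta}$ of a semigroup satisfy
\begin{equation}
\label{eq:local}
R^a_{\alpha\beta}\,R^b_{\beta\gamma}
=R^{a+b+\omega(\alpha\beta\gamma)}_{\alpha\gamma}
\quad\mbox{for every sort $\alpha\beta\gamma$ and all $a,b$.}
\end{equation}
Then there is a homomorphism from $\Gh$ onto a subgroup of that semigroup
which sends $1$ to $R^0_{oo}$ and $J$ to $R^1_{oo}$.
\end{lem}

\begin{proof}
Send $x\in\Sigma$ to $R^0_{ox'}R^0_{x'x''}R^0_{x''o}$, and $x^{-1}$ to the
product along the reversed cycle. By \eqref{eq:local} for sorts with a
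repeated letter, these elements and $R^1_{oo}$ generate a group with
identity $R^0_{oo}$. In this group $R^1_{oo}$ squares to the identity, and
it is central because
$R^1_{\alpha\alpha}R^0_{\alpha\beta}=R^0_{\alpha\beta}R^1_{\beta\beta}$.

Consider a relation $\rho=J^\varepsilon$. Let
$T_i=R^0_{\zeta\beta_i}R^0_{\beta_i\alpha_i}$, so that $T_n=T_0$. With
$b=\omega(\beta_i\beta_{i+1}\alpha_{i+1})$, we have
\[
T_i\,R^0_{\alpha_i\alpha_{i+1}}
=R^0_{\zeta\beta_i}R^0_{\beta_i\alpha_{i+1}}
=R^0_{\zeta\beta_i}R^0_{\beta_i\beta_{i+1}}R^b_{\beta_{i+1}\alpha_{i+1}}
=T_{i+1}\,R^b_{\alpha_{i+1}\alpha_{i+1}} .
\]
The last term is $T_{i+1}$ if $i<n-1$, and $T_0R^\varepsilon_{oo}$ if
$i=n-1$. Hence
$T_0R^0_{\alpha_0\alpha_1}\cdots R^0_{\alpha_{n-1}\alpha_n}
=T_0R^\varepsilon_{oo}$.
Multiplying on the left by $R^0_{o\beta_0}R^0_{\beta_0\zeta}$ shows that
the image of $\rho$ is $R^\varepsilon_{oo}$.
\end{proof}

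\section{Main Results}

This section proves the following.

\begin{thm}
\label{thm:main}
Let $\Sig$ be any signature containing $\cap$ and $\cdot$.
\begin{enumerate}
\item[(i)] It is undecidable whether a finite $\Sig$-algebra has a finite
representation.
\item[(ii)] If $\Sig$ also contains one of $1$, $\dom$, $\ran$, $\conv$,
then it is undecidable whether a finite $\Sig$-algebra has a
representation.
\end{enumerate}
\end{thm}

Section~\ref{sec:hyp} attaches a set of hypotheses to each instance, and
extracts a group from any model that treats $0$ and $1$ well enough.
Sections~\ref{sec:zero} and~\ref{sec:one} remove that proviso for finite
models. Section~\ref{sec:small} goes from groups back to algebras.

\subsection{The Hypotheses}
\label{sec:hyp}

Fix an instance and the sorts of Section~\ref{sec:complex}. We have in
mind a set $W_\alpha$ for each vertex $\alpha$, and a base that contains
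all tuples in $W_{\sigma_1}\times\cdots\times W_{\sigma_{|\sigma|}}$ for
each sort $\sigma$. We use the following symbols.
\begin{itemize}
\item For each sort $\sigma$, the symbol $e_\sigma$ stands for the identity
on the tuples of that sort.
\item For $|\sigma|\geq2$ and $1\leq i\leq|\sigma|$, the symbols
$p_{\sigma,i}$ and $q_{\sigma,i}$ stand for the $i$th projection and its
converse. We write $p_i,q_i$ when $\sigma$ is understood.
\item For each sort $\alpha\beta$, the symbol $f^a_{\alpha\beta}$ relates
an extra point $c$ to the pairs that make up $R^a_{\alpha\beta}$.
\end{itemize}
Thus $R^a_{\alpha\beta}$ is not an element of the algebra, but is only
seen from $c$. (Hirsch and Hodkinson \cite{HH01} similarly read a tiling
off the neighbors of a single point.)

For a sort $\sigma$ of length $3$ and $i<j$, let $\tau=\sigma_i\sigma_j$
and abbreviate
\[
P_{ij}=p_{\sigma,i}\,q_{\tau,1}\cap p_{\sigma,j}\,q_{\tau,2},\qquad
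Q_{ij}=p_{\tau,1}\,q_{\sigma,i}\cap p_{\tau,2}\,q_{\sigma,j}.
\]
Let $E$ consist of the following hypotheses. For every sort $\sigma$,
\begin{equation}
e_\sigma=e\cap e_\sigma u=e\cap ue_\sigma. \tag{E1}
\end{equation}
For $|\sigma|\geq2$ and each $i$,
\begin{equation}
p_i=e_\sigma p_i,\qquad q_i=q_ie_\sigma,\qquad q_ip_i=e_{\sigma_i},\qquad
e_\sigma=\textstyle\bigcap_j p_jq_j. \tag{E2}
\end{equation}
For $\sigma=\alpha\alpha$,
\begin{equation}
e_\alpha ue_\alpha\leq q_1p_2,\qquad e\cap p_2q_1\leq p_1q_2. \tag{E3}
\end{equation}
For $\sigma=\alpha\beta\gamma$ and all $a,b$,
\begin{gather}
p_{\alpha\beta,2}\,q_{\beta\gamma,1}\leq Q_{12}P_{23},\qquad
e_\sigma\leq P_{13}Q_{13}, \tag{E4}\\
f^a_{\alpha\beta}=f^a_{\alpha\beta}\,e_{\alpha\beta},\qquad
(f^a_{\alpha\beta}Q_{12}\cap f^b_{\beta\gamma}Q_{23})P_{13}
=f^{a+b+\omega(\sigma)}_{\alpha\gamma}. \tag{E5}
\end{gather}
Finally,
\begin{equation}
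u=uf^0_{oo}u. \tag{E6}
\end{equation}

Put $r=f^0_{oo}\cap f^1_{oo}$. The encoding also calls for the hypotheses
$r=0$ and $e_\sigma\leq1$. We leave them out of $E$, because a model has
no obligation to respect them.

\begin{defi}
A \emph{candidate} is a pointed semilattice-ordered semigroup, together
with values for the symbols above, in which $E$ holds and $u\neq uru$.
\end{defi}

\begin{lem}
\label{lem:sound}
Let $h$ be a model of a candidate on $X$. Suppose that
$h(e_\sigma)\subseteq1_X$ for every sort $\sigma$, and that
$h(f^0_{oo})\neq h(f^1_{oo})$. Then $J$ survives in a quotient of $\Gh$,
which is finite if $X$ is finite.
\end{lem}

\begin{proof}
Let $Y_\sigma=\{x\mid x\step{e_\sigma}x\}$. Suppose $|\sigma|\geq2$ and
$x\in Y_\sigma$. By (E2) there is a point $x_i$ with
$x\step{p_i}x_i\step{q_i}x$. Since $h(q_ip_i)\subseteq1_X$, any $y$ with
$x\step{p_i}y$ or $y\step{q_i}x$ equals $x_i$. Together with the rest of
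(E2), this shows that $h(p_i)$ is a function $x\mapsto x_i$ from $Y_\sigma$
to $Y_{\sigma_i}$, that $h(q_i)$ is its converse, and that a point of
$Y_\sigma$ is determined by its coordinates $x_i$. Consequently
\[
h(P_{ij})=\{(x,y)\in Y_\sigma\times Y_{\sigma_i\sigma_j}\mid
x_i=y_1,\ x_j=y_2\},
\]
and $h(Q_{ij})$ is the converse of this relation.

Choose $c\in X$ whose sets of successors under $f^0_{oo}$ and $f^1_{oo}$
differ. By (E5), all successors under $f^a_{\alpha\beta}$ lie in
$Y_{\alpha\beta}$, so we can define relations on $X$ by
\[
R^a_{\alpha\beta}=\{(y_1,y_2)\mid (c,y)\in h(f^a_{\alpha\beta})\}.
\]
Then $R^0_{oo}\neq R^1_{oo}$. By Lemma~\ref{lem:toglobal}, applied to the
semigroup $\rel{X}$, it remains to verify \eqref{eq:local}.

Let $\sigma=\alpha\beta\gamma$. Suppose that
$(c,y)\in h(f^a_{\alpha\beta})$, $(c,y')\in h(f^b_{\beta\gamma})$, and
$y_2=y'_1$. By (E4) there is $x\in Y_\sigma$ with coordinates
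$(y_1,y_2,y'_2)$, and then there is $y''\in Y_{\alpha\gamma}$ with
coordinates $(y_1,y'_2)$. By (E5), $(c,y'')$ lies in
$h(f^{a+b+\omega(\sigma)}_{\alpha\gamma})$. This gives one inclusion.
Conversely, if $(c,y'')$ lies in that relation, then (E5) provides
$x\in Y_\sigma$ with $(x_1,x_3)=(y''_1,y''_2)$,
$(x_1,x_2)\in R^a_{\alpha\beta}$, and $(x_2,x_3)\in R^b_{\beta\gamma}$.
\end{proof}

\subsection{Eliminating $r=0$}
\label{sec:zero}

The next theorem is the analogue of \cite[Theorem 3.2]{Har05} that we
need. Hardin proves the relational case using trees of automata, where the
key fact is that every state lies on a path from the start state to the
accept state. We apply that observation directly to the base, so that
intersection and finiteness are both preserved. Since $A$ is arbitrary, it
may satisfy any other hypotheses.

\begin{thm}
\label{thm:zero}
Let $A$ be a pointed semilattice-ordered semigroup, and let $r,s,t$ be any
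elements of $A$. The following conditions are equivalent, and they remain
so if only finite models are considered.
\begin{enumerate}
\item[(i)] Every model $h$ of $A$ with $h(r)=\emptyset$ has
$h(s)\subseteq h(t)$.
\item[(ii)] Every model $h$ of $A$ has $h(s)\subseteq h(t)\cup h(uru)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $h(r)$ is empty then so is $h(uru)$, so (ii) implies (i).

Suppose that $(x_0,x_1)$ lies in $h(s)$ but not in $h(t)\cup h(uru)$. The
reflexive closure $\preceq$ of $h(u)$ is a preorder containing every
relation in the image of $h$. Let $Z=\{z\mid x_0\preceq z\preceq x_1\}$,
which contains $x_0$ and $x_1$, and let $h'(v)=h(v)\cap(Z\times Z)$ for
$v\in A$. Clearly $h'$ preserves $\cap$. It preserves composition because
any point between two points of $Z$ lies in $Z$. So $h'$ is a model,
finite if $h$ is, with $h'(s)\not\subseteq h'(t)$.

If $(y,z)\in h'(r)$, then $x_0\preceq y\step{uru}z\preceq x_1$. Since
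$uu=u$, this gives $x_0\step{uru}x_1$, a contradiction. Thus
$h'(r)=\emptyset$, and (i) fails.
\end{proof}

\subsection{Eliminating $e_\sigma\leq1$ over Finite Sets}
\label{sec:one}

We now pass to a second model, again by a homomorphism. It rests on the
familiar fact that a nonempty idempotent relation on a finite set has
loops, which is also exploited in \cite{Mad16, Neu16}.

\begin{lem}
\label{lem:order}
Let $h$ be a finite model of a pointed semilattice-ordered semigroup, with
$h(u)\neq\emptyset$. Then there is a model $h'$ on a nonempty finite set
such that $h'(u)$ is the full relation, $h'(e)$ is a partial order, and
$h'(s)$ is empty whenever $h(s)$ is.
\end{lem}

\begin{proof}
Call $z$ \emph{looped} if $z\step{e}z$. Since $ee=e$, every pair in $h(e)$
is joined by arbitrarily long $e$-paths, and a long enough path repeats an
inner point. So whenever $x\step{e}y$, there is a looped $z$ with
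$x\step{e}z\step{e}y$. Using $st=set$, we obtain
\begin{equation}
\label{eq:looped}
x\step{st}y\quad\Longrightarrow\quad
x\step{s}z\step{t}y\ \mbox{ for some looped $z$.}
\end{equation}

As $h(uu)\neq\emptyset$, there is a looped point $x_0$. Let $Z$ be the set
of looped $z$ with $x_0\step{u}z\step{u}x_0$; it contains $x_0$. A looped
point between two points of $Z$ lies in $Z$, so by \eqref{eq:looped},
restricting every relation to $Z$ gives a model. In this model $u$ is the
full relation and $e$ is a preorder.

Now identify $y,z\in Z$ when $y\step{e}z\step{e}y$. Since $s=ese$, whether
$y\step{s}z$ holds depends only on the classes of $y$ and $z$. The induced
relations on the classes therefore form a model $h'$, and it has the
required properties.
\end{proof}

The purpose of (E3) is to make this order discrete on every sort. It plays
the part of the discreteness axiom of Carboni and Walters \cite{CW87}.

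\begin{lem}
\label{lem:discrete}
Let $h$ be a model of a candidate on $X$ in which $h(u)=X\times X$ and
$h(e)$ is a partial order. Then $h(e_\sigma)\subseteq1_X$ for every sort
$\sigma$.
\end{lem}

\begin{proof}
Suppose $x\step{e_\sigma}y$. By (E1) we have $x\step{e}y$, and also
$x\step{e_\sigma}x$ and $y\step{e_\sigma}y$. It suffices to show
$y\step{e}x$.

First let $\sigma$ be a single vertex $\alpha$, and take $p_i,q_i$ from the
sort $\alpha\alpha$. The pair $(y,x)$ lies in $h(e_\alpha ue_\alpha)$, so
(E3) gives $z$ with $y\step{q_1}z\step{p_2}x$. Then
\[
z\step{p_2}x\step{e}y\step{q_1}z,
\]
so $(z,z)\in h(e\cap p_2q_1)\subseteq h(p_1q_2)$. Hence $(y,x)$ lies in
$h(q_1p_1q_2p_2)=h(e_\alpha e_\alpha)\subseteq h(e)$.

Now let $|\sigma|\geq2$. For each $i$, (E2) gives $x'$ and $y'$ with
\[
x\step{p_i}x'\step{q_i}x\step{e}y\step{p_i}y'\step{q_i}y .
\]
Then $(x',y')\in h(q_ip_i)=h(e_{\sigma_i})$, so $x'=y'$ by the first case.
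Thus $(y,x)\in h(p_iq_i)$ for all $i$, and so
$(y,x)\in h(e_\sigma)\subseteq h(e)$.
\end{proof}

\begin{lem}
\label{lem:finitesound}
If a candidate has an injective finite model, then $J$ survives in a
finite quotient of $\Gh$.
\end{lem}

\begin{proof}
An injective model $h$ has $h(u)\not\subseteq h(uru)=h(r)\cup h(uru)$. By
Theorem~\ref{thm:zero}, with $s=u$ and $t=r$, there is a finite model in
which $r$ is empty and $u$ is not. By Lemmas~\ref{lem:order}
and~\ref{lem:discrete}, there is such a model in which every $e_\sigma$ is
contained in the identity. There $f^0_{oo}$ is nonempty by (E6), and it is
disjoint from $f^1_{oo}$. So Lemma~\ref{lem:sound} applies.
\end{proof}

\subsection{Small Algebras from Large Groups}
\label{sec:small}

The bound in the following lemma depends only on the instance, and not on
the group $H$.

\begin{lem}
\label{lem:small}
Suppose $J$ survives in a quotient $H$ of $\Gh$. Then there are a set $X$,
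finite if $H$ is finite, and a candidate consisting of at most
$2^{259m^2}$ relations on $X$, which is closed under the operations of
every signature.
\end{lem}

We set up the construction and prove two auxiliary lemmas first. Fix $H$,
which is countable, and take $g_{\alpha\beta}$ from
Lemma~\ref{lem:tolocal}. Let $\Lambda$ be a set with at least three
elements, to be chosen in Lemma~\ref{lem:family}. Define
\[
W_\alpha=\{\alpha\}\times H\times\Lambda,\qquad
W=\bigcup_{\alpha\in V}W_\alpha,\qquad
Y_\sigma=\prod_i W_{\sigma_i},\qquad
Y=\bigcup_\sigma Y_\sigma .
\]
A \emph{layer} is a set $V\times H\times\{\lambda\}$. Let $\Gamma$ be the
group of permutations of $W$ that \emph{preserve vertices}, that is, map
each $W_\alpha$ to itself. It acts on $Y$ coordinatewise. The orbit of a
pair in $Y\times Y$ is determined by its two sorts and by the equalities
among its at most six coordinates. A six-element set has $203$ partitions,
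so there are at most $203m^2$ such orbits.

Let $L^a$ be the relation on $W$ consisting of all pairs
\[
\bigl((\alpha,k,\lambda),\ (\beta,kg_{\alpha\beta}J^a,\lambda)\bigr)
\qquad(\mbox{$\alpha\beta$ a sort},\ k\in H,\ \lambda\in\Lambda).
\]
The relations $L^0$ and $L^1$ are symmetric, and they are disjoint because
$J\neq1$. Within each $W_\alpha$, the relation $L^0$ is equality.

The \emph{type} $\tp(y)$ of $y\in Y$ records the sort of $y$ and the
triples $(i,j,a)$ with $(y_i,y_j)\in L^a$. There are at most $27m$ types.
Permuting the layers preserves types, so the set of types does not depend
on $\Lambda$, and each type occurs within any three layers. Call two types
\emph{compatible} if they have the same sort and prescribe the same
equalities among coordinates. Then $\{\tp(\varphi y)\mid\varphi\in\Gamma\}$
is exactly the set of types compatible with $\tp(y)$.

\begin{lem}
\label{lem:homog}
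If $\tp(y)=\tp(y')$, then for every $z\in Y$ there is $z'\in Y$ such that
$\tp(z')=\tp(z)$ and the pairs $(z,y)$ and $(z',y')$ lie in the same orbit.
\end{lem}

\begin{proof}
Let $F$ be the face formed by the letters of the sort of $z$, and let
$W_F=\bigcup_{\alpha\in F}W_\alpha$. Call two points of $W_F$
\emph{linked} if they are related by $L^0$ or $L^1$. The points linked to
$(\alpha,k,\lambda)$ are
\[
[\beta,a]=(\beta,kg_{\alpha\beta}J^a,\lambda)
\qquad(\beta\in F,\ a\in\mathbb{Z}_2).
\]
By \eqref{eq:cocycle} and the centrality of $J$, the pair
$([\beta,a],[\gamma,b])$ lies in $L^{a+b+\omega(\alpha\beta\gamma)}$,
whatever $k$ and $\lambda$ are. So being linked is an equivalence relation
on $W_F$. Moreover, given two points of the same $W_\alpha$, matching the
names $[\beta,a]$ gives an isomorphism between their classes. It takes the
first point to the second, and preserves vertices, $L^0$, and $L^1$.

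Since $\tp(y)=\tp(y')$, the coordinates of $y$ that lie in $W_F$ fall into
classes in the same way as those of $y'$. In each class that meets $y$,
choose one coordinate $y_i$ and use the isomorphism taking $y_i$ to $y'_i$.
It takes every other $y_j$ in that class to $y'_j$, because the name of
$y_j$ relative to $y_i$ is given by the type. The remaining classes on the
two sides are equal in number, so we can match them by isomorphisms too.
This yields an automorphism $\psi$ of $W_F$.

Put $z'=\psi z$, so that $\tp(z')=\tp(z)$. A coordinate of $z$ can equal
$y_j$ only if $y_j\in W_F$, and for such $j$ we have $\psi y_j=y'_j$. So
$(z,y)$ and $(z',y')$ satisfy the same equalities among coordinates.
\end{proof}

If there were just one extra point $c$, the algebra would contain the
relations $L^a$, and composing them would recover the whole of $H$. We
therefore use many extra points, each of which sees a permuted copy of
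$L^0$ and $L^1$.

\begin{lem}
\label{lem:family}
We can choose $\Lambda$, a set $C$ with at least three elements, and
permutations $\varphi_c\in\Gamma$ for $c\in C$, so that $\Lambda$ and $C$
are finite if $H$ is finite, and the following hold.
\begin{enumerate}
\item[(i)] For every $\varphi\in\Gamma$ and every set of at most six points
of $W$, there are at least two $c\in C$ such that $\varphi_c$ agrees with
$\varphi$ on that set.
\item[(ii)] If $c\neq c'$ and the types $\theta,\theta'$ are compatible,
then some $z\in Y$ has $\tp(\varphi_cz)=\theta$ and
$\tp(\varphi_{c'}z)=\theta'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ be the set of ordered pairs of compatible types. For a nonempty
set $I$, put
\[
\Lambda=\{1,\ldots,25\}\times I\times\Phi\times\{1,2,3\}.
\]
Fixing the first component of $\lambda$ divides $W$ into $25$
\emph{zones}. Fixing the first three components divides $W$ into
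\emph{blocks} of three layers each. In the block $B$ indexed by
$(n,i,(\theta,\theta'))$, choose a tuple $z_B$ of type $\theta$ and a tuple
of type $\theta'$. By compatibility, some vertex-preserving permutation
$\delta_B$ of $B$ takes the first tuple to the second.

Let $C$ be the set of pairs $c=(\mu,j)$, where $j\in\{1,2\}$ and $\mu$ is a
vertex-preserving partial injection of $W$ defined on at most six points.
We choose $I$ so that there is an injection $\kappa:C\to\{0,1\}^I$. If $H$
is finite, then $|W|$ is linear in $|I|$ and $|C|\leq2(|W|^2+1)^6$, so any
large enough finite $I$ will do. If $H$ is infinite, take $I=\mathbb{N}$,
for which $C$ is countable.

Call a zone \emph{busy} for $c=(\mu,j)$ if it meets the domain or range of
$\mu$. At most $12$ zones are busy. On their union, let $\varphi_c$ be any
vertex-preserving permutation extending $\mu$. On a block $B$ with index
$(n,i,(\theta,\theta'))$ in any other zone, let $\varphi_c$ be the identity
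if $\kappa(c)_i=0$, and $\delta_B$ if $\kappa(c)_i=1$. Then (i) is clear.

For (ii), choose a zone $n$ that is busy for neither $c$ nor $c'$, and an
$i$ with $\kappa(c)_i\neq\kappa(c')_i$. If $\kappa(c)_i=0$, take $z=z_B$
for the block $(n,i,(\theta,\theta'))$. Otherwise, take $z=z_B$ for the
block $(n,i,(\theta',\theta))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $X$ be the disjoint union of $Y$ and $C$. We color the pairs in
$X\times X$, using separate colors for each of the four kinds of pair.
\begin{itemize}
\item A pair in $Y\times Y$ is colored by its orbit.
\item A pair $(c,y)\in C\times Y$ is colored by $\tp(\varphi_cy)$.
\item A pair $(y,c)\in Y\times C$ is colored by a second copy of
$\tp(\varphi_cy)$.
\item A pair $(c,c')\in C\times C$ is colored by $=$ or $\neq$, as
appropriate.
\end{itemize}
There are at most $203m^2+54m+2\leq259m^2$ colors. Let $A$ be the set of
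unions of color classes. It contains $1_X$ and is closed under the Boolean
operations and converse. To show that it is closed under composition, we
check that the set
\[
\{(\col(x,z),\col(z,x'))\mid z\in X\}
\]
depends only on the color $\col(x,x')$.

\emph{Pairs $(y,y')\in Y\times Y$.} The contribution of the points
$z\in Y$ depends only on the orbit of $(y,y')$. By
Lemma~\ref{lem:family}(i), the points $z\in C$ contribute
$\{(\tp(\varphi y),\tp(\varphi y'))\mid\varphi\in\Gamma\}$, which also
depends only on the orbit.

\emph{Pairs $(c,y)\in C\times Y$.} Let $\theta=\tp(\varphi_cy)$. A point
$z\in Y$ contributes $\tp(\varphi_cz)$ together with the orbit of
$(\varphi_cz,\varphi_cy)$. As $\varphi_cz$ ranges over all of $Y$,
Lemma~\ref{lem:homog} shows that the set of these contributions depends
only on $\theta$. The point $z=c$ contributes $(=,\theta)$. By
Lemma~\ref{lem:family}(i), the other points of $C$ contribute exactly the
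pairs $(\neq,\theta')$ with $\theta'$ compatible with $\theta$. Pairs in
$Y\times C$ are symmetric to these.

\emph{Pairs $(c,c')\in C\times C$.} If $c=c'$, we get $(=,=)$,
$(\neq,\neq)$, and $(\theta,\theta)$ for every type $\theta$. If
$c\neq c'$, the points of $C$ give $(=,\neq)$, $(\neq,=)$, and
$(\neq,\neq)$. By Lemma~\ref{lem:family}(ii), the points of $Y$ give
exactly the compatible pairs of types.

So $A$ is closed under composition. Being finite, it is also closed under
reflexive transitive closure, and hence under the operations of every
signature.

It remains to make $A$ a candidate. We have $e=1_X$ and $u=X\times X$. Let
$e_\sigma$ be the identity on $Y_\sigma$, let $p_{\sigma,i}$ be the
projection from $Y_\sigma$ onto $Y_{\sigma_i}=W_{\sigma_i}$, let
$q_{\sigma,i}$ be its converse, and let
\[
f^a_{\alpha\beta}=\{(c,y)\in C\times Y_{\alpha\beta}\mid
(\varphi_cy_1,\varphi_cy_2)\in L^a\}.
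\]
All of these lie in $A$. Hypotheses (E1)--(E4) are elementary facts about
Cartesian products, and (E6) holds because $f^0_{oo}$ is nonempty. The
first part of (E5) is clear. Since each $\varphi_c$ is a permutation, the
second part says that $L^a\cap(W_\alpha\times W_\beta)$ composed with
$L^b\cap(W_\beta\times W_\gamma)$ is
$L^{a+b+\omega(\alpha\beta\gamma)}\cap(W_\alpha\times W_\gamma)$, and this
follows from \eqref{eq:cocycle}. Finally, $L^0$ and $L^1$ are disjoint, so
$r=\emptyset$ and $u\neq uru$.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an instance, compute $m$ and $E$. By exhaustive search, list up to
isomorphism the $\Sig$-algebras with at most $2^{259m^2}$ elements whose
$\{\cap,\cdot\}$-reduct is a candidate for some choice of values of the
symbols. This list is finite.

For (i), we claim that some algebra on the list has a finite
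representation iff $w$ survives in a finite quotient of $G$. A finite
representation is in particular an injective finite model, so the
left-to-right implication follows from Lemmas~\ref{lem:finitesound}
and~\ref{lem:central}. The other implication follows from
Lemmas~\ref{lem:central} and~\ref{lem:small}. An algorithm for finite
representability would therefore contradict Theorem~\ref{thm:word}.

For (ii), we claim that some algebra on the list has a representation iff
$w\neq1$ in $G$. The right-to-left implication again follows from
Lemmas~\ref{lem:central} and~\ref{lem:small}. For the other, let $h$ be a
representation on $X$ of an algebra on the list. We first obtain an
injective model in which $e$ is contained in the identity.
\begin{itemize}
\item If $1\in\Sig$, then $e=1$, because identity elements are unique.
\item If $\dom\in\Sig$, then $e=\dom(e)\,e=\dom(e)$, so
$h(e)\subseteq1_X$. The case of $\ran$ is symmetric.
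\item If $\conv\in\Sig$, then $e\conv$ is an identity element, so
$e\conv=e$. Thus $h(e)$ is an equivalence relation on a subset of $X$.
Since $s=ese$ for all $s$, passing to its classes gives an injective model
in which $e$ is the identity.
\end{itemize}
By (E1), each $e_\sigma$ is then contained in the identity as well. We
also have $f^0_{oo}\neq f^1_{oo}$, since otherwise (E6) would give
$u=uru$. Lemmas~\ref{lem:sound} and~\ref{lem:central} now show that
$w\neq1$, and Theorem~\ref{thm:word} completes the proof.
\end{proof}

\begin{cor}
No computable function of $|A|$ bounds the size of the smallest base of a
finitely representable semilattice-ordered semigroup $A$.
\end{cor}

\begin{proof}
With such a bound, we could decide finite representability by trying all
bases up to that size.
\end{proof}

\begin{cor}
Let $\{\cap,\cdot\}\subseteq\Sig\subseteq\{\cap,\cdot,1,\dom,\ran,\conv\}$.
Then representability of finite $\Sig$-algebras is decidable iff
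$\Sig=\{\cap,\cdot\}$.
\end{cor}

\begin{proof}
For $\{\cap,\cdot\}$, it is enough to check the axioms of
semilattice-ordered semigroups \cite{BS78}. Every other case falls under
Theorem~\ref{thm:main}(ii).
\end{proof}

Theorem~\ref{thm:main}(i) also applies when the two residuals of
composition are in the signature, as they are in the Lambek calculus. Every
finite residuated semigroup has a finite representation \cite{Rog20}, so
adding intersection turns a trivial problem into an undecidable one.

\section{Conclusion and Further Questions}

Over arbitrary sets, intersection and composition obey only the laws of
semilattice-ordered semigroups. Over finite sets, we have shown that no
algorithm recognizes the finite algebras they form, and that adding
operations never restores decidability. Adding only the identity relation
makes representability undecidable over arbitrary sets too. We reached the
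smallest signature by eliminating the hypotheses about $0$ and $1$ in
separate steps, each of which leaves the rest of the encoding intact.

Several questions remain. Our algebras have many sorts, and so many zero
divisors. Is finite representability still undecidable for
semilattice-ordered semigroups without zero divisors, or for commutative
ones? Are there natural classes of semilattice-ordered semigroups for which
it is decidable but not trivial? Which other hypotheses can be eliminated
over finite sets but not over arbitrary ones?

\end{document}
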